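\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\mix}{mix}

\begin{document}

\title[Independent sets in odd tori via containers]{Counting independent sets in odd tori via graph containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the combination of graph containers and the cluster expansion to discrete tori of odd side length, and find the asymptotic number of independent sets in $\Z_m^n$ for every fixed odd $m$. For $m=3$ this number is $(1+o(1))\cdot 3\cdot 2^{n-1}\cdot 2^{3^{n-1}}\exp((3/2)^{n-1})$, as conjectured by Arras and Joos. More generally, for every odd $m$ and every fixed fugacity we expand the hard-core partition function to all orders, and we show that a typical independent set is a subset of one of $m2^{n-1}$ maximum independent sets, up to defects of bounded size. This settles the hard-core case of a question of Jenssen and Keevash. The main new tool is a container lemma that uses no bipartition and whose cost is small compared with the amount by which an independent set falls short of the maximum size.
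\end{abstract}

\maketitle

\section{Introduction}

Write $\cI(G)$ for the family of independent sets of a graph $G$, and $i(G)$ for their number. Korshunov and Sapozhenko~\cite{KS} proved that the $n$-dimensional hypercube has $(1+o(1))\,2\sqrt e\cdot 2^{2^{n-1}}$ independent sets. Each factor has a meaning: there are two maximum independent sets, each has $2^{2^{n-1}}$ subsets, and $\sqrt e$ accounts for a few stray vertices. Jenssen and Keevash~\cite{JK} obtained formulas of the same kind for the discrete torus $\Z_m^n$, the $n$th Cartesian power of the cycle $C_m$, for every fixed even $m$. Their results cover general graph homomorphisms.

Jenssen and Keevash asked what happens when $m$ is odd. The problem has been open even for independent sets in $\Z_3^n$, or equivalently for ternary codes of minimum distance at least two. Arras and Joos~\cite{AJ} proved the lower bound
\begin{equation}\label{eq:AJ}
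i(\Z_3^n)\ge (1-o(1))\cdot 3\cdot 2^{n-1}\cdot 2^{3^{n-1}}\exp\big((3/2)^{n-1}\big)
\end{equation}
and conjectured that it is tight. They also gave a less precise lower bound for every odd $m$. As far as we know, matching upper bounds were not available beyond the logarithmic scale.

Two features set the odd case apart. First, the number of maximum independent sets is exponential in $n$, and two of them can share most of their vertices. Second, the complement of a maximum independent set is not independent, so a region of defects may itself contain a piece of any other maximum independent set. The container lemmas for bipartite expanders therefore do not apply.

\subsection{Main results}

Our first result is the upper bound matching~\eqref{eq:AJ}.

\begin{theorem}\label{thm:three}
As $n\to\infty$,
\[
i(\Z_3^n)=\big(1+O(n^2(3/4)^n)\big)\cdot 3\cdot 2^{n-1}\cdot 2^{3^{n-1}}\exp\big((3/2)^{n-1}\big).
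\]
\end{theorem}

The proof works for every odd side length and for weighted independent sets. For a fugacity $\lam>0$, the hard-core partition function and measure of $\Z_m^n$ are
\[
Z(\lam)=\sum_{I\in\cI(\Z_m^n)}\lam^{|I|},\qquad \mu_\lam(I)=\frac{\lam^{|I|}}{Z(\lam)}.
\]

\begin{theorem}\label{thm:main}
Fix an odd integer $m=2k+1\ge3$ and $\lam>0$. There are polynomials $R_1,R_2,\dots$, depending only on $m$ and $\lam$, with $\deg R_r\le 2r-2$, such that for every fixed $j\ge1$,
\[
Z(\lam)=m2^{n-1}(1+\lam)^{km^{n-1}}\exp\left(m^{n-1}\sum_{r=1}^{j}\frac{R_r(n)}{(1+\lam)^{rn}}+O\left(\frac{n^{2j}m^n}{(1+\lam)^{(j+1)n}}\right)\right).
\]
Each $R_r$ is given by a finite sum. The first two are $R_1(n)=2\lam$ and
\[
R_2(n)=(k-1)\lam-(n+1)\lam^2+n(n-1)\lam^3+\mathbf 1_{\{m=3\}}\binom n2\lam^3(2+\lam).
\]
\end{theorem}

The error term tends to zero as soon as $(1+\lam)^{j+1}>m$, so Theorem~\ref{thm:main} determines $Z(\lam)$ up to a factor $1+o(1)$ in every case. For example,
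\begin{align*}
i(\Z_5^n)&=(1+o(1))\cdot5\cdot2^{n-1}\cdot2^{2\cdot5^{n-1}}\exp\Big((5/2)^{n-1}+n(n-2)\,5^{n-1}4^{-n}\Big),\\
i(\Z_7^n)&=(1+o(1))\cdot7\cdot2^{n-1}\cdot2^{3\cdot7^{n-1}}\exp\Big((7/2)^{n-1}+(n-1)^2\,7^{n-1}4^{-n}\Big).
\end{align*}

Our last result describes the sets being counted. Let $B=\{1,3,\dots,m-2\}\subset\Z_m$. A \emph{ground state} is a set of the form
\[
\{x\in\Z_m^n:\langle s,x\rangle+a\in B\},\qquad s\in\{\pm1\}^n,\ a\in\Z_m.
\]
We will see that there are $m2^{n-1}$ ground states and that they are precisely the maximum independent sets. A set of vertices is \emph{$\ell$-linked} if it is connected in the graph that joins vertices at distance at most $\ell$.

\begin{theorem}\label{thm:structure}
Fix an odd $m\ge 3$ and $\lam>0$, and draw $I$ from $\mu_\lam$.
\begin{enumerate}
\item With probability $1-e^{-\Omega(n)}$ there is exactly one ground state $P$ with $|I\setminus P|\le m^ne^{-n^{4/5}}$, and for this $P$ every $2$-linked component of $I\setminus P$ has at most $\log_{1+\lam}m$ vertices.
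\item The probability that $I$ is a subset of some ground state tends to $0$ if $\lam<m-1$, to $e^{-2(m-1)/m}$ if $\lam=m-1$, and to $1$ if $\lam>m-1$.
\end{enumerate}
\end{theorem}

\subsection{Background}

The graph container method goes back to Kleitman and Winston~\cite{KW} and to Sapozhenko~\cite{Sap}; see~\cite{GalNotes} for an account of Sapozhenko's argument. It records a short certificate for each independent set, in such a way that few independent sets share a certificate. Galvin~\cite{Gal} adapted Sapozhenko's argument to the hard-core model on the hypercube. Jenssen and Perkins~\cite{JP} then showed that container estimates are what is needed to prove convergence of the cluster expansion around a ground state. This combination underlies the results for even tori~\cite{JK} and recent work on antichains~\cite{JPS}. In bipartite graphs the range of fugacities has since been widened considerably~\cite{JMP,HP}. Among non-bipartite graphs, precise counts are known for Kneser graphs~\cite{BGLW,Li}, where the ground states are the stars.

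Our starting point is the work of Jenssen, Perkins and Potukuchi~\cite{JPP} on approximate counting in $d$-regular bipartite graphs. They build certificates for a defect $A$ from small covering sets, at a cost of about $|N(A)|\log^2 d/d$ bits. Very weak expansion is then enough to pay for the certificates and to make the cluster expansion converge, and the sets that do not expand are accounted for separately. We follow this plan. Defects of moderate size in an odd torus turn out to expand by a polynomial amount, and we treat them with certificates of the kind used in~\cite{JPP}. Very large defects need not expand at all, since they may lead to another ground state. For these we need a different container lemma.

That lemma is the main new ingredient. An independent set that is $t$ vertices short of the maximum size is described by a function $\Z_m^{n-1}\to\Z_m$ which is affine on every coordinate plane avoiding a certain set of at most $t$ points. Such a function can be recovered, with $O(t)$ errors, from its second differences on a sparse family of slices, and nearly all of these differences vanish. This gives certificates of length $o(t)$ without any knowledge of which ground states occur, or where. The use of second differences recalls the self-correction of linear functions~\cite{BLR}. When counting inside a container we compare with one fixed extremal set, a device we take from Kahn and Park~\cite{KP,Park}.

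The results of~\cite{JK} for even $m$ also cover proper colorings. We do not treat that part of the odd case.

\begin{question}
For fixed odd $m\ge5$ and $q\ge3$, what is the asymptotic number of proper $q$-colorings of $\Z_m^n$?
\end{question}

\subsection{Outline}

Section~\ref{sec:warm} introduces our containers and uses them to find $\ln Z(\lam)$ to first order. Section~\ref{sec:rigid} shows that large independent sets are close to ground states. The two main container lemmas are proved in Section~\ref{sec:cont}, and the polymer model is analyzed in Section~\ref{sec:poly}. We prove Theorems~\ref{thm:three} and~\ref{thm:main} in Section~\ref{sec:count} and Theorem~\ref{thm:structure} in Section~\ref{sec:struct}.

Throughout, $m=2k+1$ and $\lam$ are fixed and $n$ is sufficiently large. The positive constants $c,C$ may change from line to line. They and all implicit constants depend only on $m$ and $\lam$, and on $j$ where it appears. We write $V=\Z_m^n$ and $\beta=1/(1+\lam)$. Two vertices are adjacent if they differ by $\pm e_i$ for some $i$, and $N(A)$ is the set of vertices with a neighbor in $A$.

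We use two standard estimates. A set of size at most $a$ has at most $(ea/u)^u$ subsets of size at most $u$, for $0<u\le a$. A graph of maximum degree $d$ has at most $(ed)^{a-1}$ connected sets of size $a$ containing a given vertex. In particular, for fixed $\ell$ a given vertex of $V$ lies in at most $\exp(O(a\ln n))$ $\ell$-linked sets of size at most $a$.

\section{Warm-up: containers without a bipartition}\label{sec:warm}

In this section we prove two short lemmas that will be used repeatedly. Together they already give the first-order asymptotics of $\ln Z(\lam)$.

A \emph{line} in direction $i$ is a coset of $\langle e_i\rangle$, and a \emph{plane} is a coset of $\langle e_i,e_{i'}\rangle$ with $i\ne i'$. Each line induces an $m$-cycle, so an independent set $J$ has at most $k$ vertices on it. We call the line \emph{full} for $J$ if it has exactly $k$. It follows that
\[
|J|\le\alpha:=km^{n-1},
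\]
and ground states attain this bound. The \emph{deficit} of $J$ is $\df(J)=\alpha-|J|$. In each direction at most $\df(J)$ lines are not full. For an arbitrary $S\subseteq V$, let $\df(S)$ be the least deficit of an independent subset of $S$, and let $Z(S)$ be the sum of $\lam^{|I|}$ over the independent sets $I\subseteq S$.

Define $\theta\in(0,1)$ by $(1+\lam)^{2-\theta}=1+2\lam$, and put $\psi=\theta n/(8m)$. We call $S\subseteq V$ \emph{thin} if it induces a graph of maximum degree at most $\psi$. All our containers will be thin. They are produced by the following version of the algorithms of~\cite{KW,Sap}.

\begin{lemma}\label{lem:refine}
Let $S_0\subseteq V$ and $q>0$. There is a family of at most $\exp(O(q\ln n/n))$ thin subsets of $S_0$ such that every independent set $J\subseteq S_0$ with $|S_0\setminus J|\le q$ lies in a member of the family.
\end{lemma}

\begin{proof}
We may assume that such a set $J$ exists. Every edge inside $S_0$ meets $S_0\setminus J$, so the set $U$ of non-isolated vertices of the graph induced on $S_0$ has size at most $(2n+1)q$.

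Given $J$, start with $Q=\emptyset$. While some $v\in J$ has more than $\psi$ neighbors in $S_0\setminus N(Q)$, add $v$ to $Q$. Each step removes more than $\psi$ vertices from $S_0\setminus N(Q)$, and none of them is in $J$. Hence the final $Q$ is a subset of $U$ of size at most $q/\psi$. Let $S$ consist of the vertices of $S_0\setminus N(Q)$ having at most $\psi$ neighbors in $S_0\setminus N(Q)$. Then $S$ is thin, contains $J$, and is determined by $Q$. There are at most $(e(2n+1)\psi)^{q/\psi}$ choices for $Q$.
\end{proof}

A thin set can have more than $\alpha$ vertices, but then it contains enough edges to compensate.

\begin{lemma}\label{lem:thin}
Let $S$ be thin, let $J^*$ be a largest independent subset of $S$, and let $t=\df(S)$. Then
\[
|S\setminus J^*|\le 2mt\qquad\text{and}\qquad Z(S)\le(1+\lam)^{\alpha-\theta t/4}.
\]
\end{lemma}

\begin{proof}
Let $v\in S\setminus J^*$. In at least $n-\psi\ge n/2$ directions, neither neighbor of $v$ is in $S$. The line through $v$ in such a direction has three consecutive vertices outside $J^*$, so it is not full for $J^*$. At most $nt$ lines are not full and each has $m$ vertices. This gives the first bound.

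Write $e(S)$ for the number of edges inside $S$. Each of them meets $S\setminus J^*$, so $e(S)\le2mt\psi=\theta nt/4$. Every line $\ell$ satisfies $|S\cap\ell|\le k+e(S\cap\ell)$. Summing over all lines gives $n|S|\le n\alpha+e(S)$. Therefore $x:=|S\setminus J^*|=|S|-\alpha+t$ is at most $(1+\theta/4)t$.

Take a maximal matching in $S$, with $\nu$ edges. The unmatched vertices form an independent set, so $\nu\ge x/2$. Ignoring all edges outside the matching,
\[
Z(S)\le(1+2\lam)^\nu(1+\lam)^{|S|-2\nu}=(1+\lam)^{|S|-\theta\nu}\le(1+\lam)^{\alpha-t+(1-\theta/2)x}.
\]
Finally, $(1-\theta/2)(1+\theta/4)\le1-\theta/4$.
\end{proof}

Applying Lemma~\ref{lem:refine} with $S_0=V$ and $q=m^n$, and then Lemma~\ref{lem:thin} to each container, we get
\[
(1+\lam)^\alpha\le Z(\lam)\le(1+\lam)^{\alpha}\exp\big(O(m^n\ln n/n)\big).
\]
The loss comes from the number of containers, and it is outweighed by the gain in Lemma~\ref{lem:thin} only when the deficit is at least of order $m^n\ln n/n$. To do better we need starting sets $S_0$ that are much closer to $J$. These come from the rigidity of large independent sets.

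\section{Rigidity of large independent sets}\label{sec:rigid}

The goal of this section is the following lemma. Part (1) is a stability statement. Part (2) plays the role that vertex expansion plays in a bipartite graph.

\begin{lemma}\label{lem:stab}
Let $J$ be an independent set of deficit $t$.
\begin{enumerate}
\item There is a ground state $P$ with $|J\triangle P|\le Cn^2t$.
\item If $P$ is a ground state with $|P\setminus J|\le m^ne^{-n^{4/5}/2}$, then $t\ge cn^{-2/5}|P\setminus J|$.
\end{enumerate}
\end{lemma}

Write $V=Y\times\Z_m$ with $Y=\Z_m^{n-1}$. The independent sets of size $k$ in $C_m$ are the $m$ distinct translates of $B$. For an independent set $J$, let $D\subseteq Y$ be the set of $y$ for which the line $\{y\}\times\Z_m$ is not full, so that $|D|\le\df(J)$. The \emph{profile} of $J$ is the function $h:Y\to\Z_m$ defined by
\[
J\cap(\{y\}\times\Z_m)=\{y\}\times(B+h(y))\quad\text{for }y\notin D,
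\]
and by $h=0$ on $D$. A line or plane of $Y$ is \emph{clean} if it avoids $D$.

The map $z\mapsto-1-z$ preserves $B$, so in the definition of a ground state we may take $s_n=1$. Thus the ground states correspond bijectively to the profiles $h(y)=a+\langle s,y\rangle$ with $a\in\Z_m$ and $s\in\{\pm1\}^{n-1}$, and there are $m2^{n-1}$ of them. Since $2$ is invertible modulo $m$, two different profiles of this form agree on at most $|Y|/m$ points. Hence distinct ground states satisfy
\begin{equation}\label{eq:far}
|P\cap P'|\le\alpha-m^{n-1}/2.
\end{equation}

\begin{lemma}\label{lem:affine}
On a clean line, $h$ is affine with slope $+1$ or $-1$. Two clean lines that are parallel and adjacent have the same slope. On a clean plane, $h$ is affine.
\end{lemma}

\begin{proof}
The complement of $B$ in $C_m$ spans only the edge $\{m-1,0\}$, and its only independent subsets of size $k$ are $B+1$ and $B-1$. If $y,y'\notin D$ are adjacent, then $B+h(y)$ and $B+h(y')$ are disjoint, and so $h(y')-h(y)=\pm1$.

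Around a clean line, the $m$ increments $\pm1$ add up to an odd multiple of $m$. They are therefore all equal. If two adjacent parallel clean lines had opposite slopes, the difference between the values of $h$ at corresponding points would be an affine function of slope $\pm2$ on $\Z_m$. It would vanish somewhere, contradicting the previous paragraph. The last assertion follows from the first two.
\end{proof}

For $R\subseteq\Z_m^r$, let $\mix(R)$ be the number of lines of $\Z_m^r$ that meet both $R$ and its complement. We need a standard form of the edge-isoperimetric inequality.

\begin{lemma}\label{lem:iso}
Every nonempty $R\subseteq\Z_m^r$ satisfies $|R|\ln(m^r/|R|)\le m\cdot\mix(R)$.
\end{lemma}

\begin{proof}
Let $X$ be uniform on $R$, and let $X_{-i}$ denote $X$ with its $i$th coordinate omitted. The chain rule for entropy gives $\ln|R|\ge\sum_iH(X_i\mid X_{-i})$. Hence
\[
|R|\ln\frac{m^r}{|R|}\le|R|\sum_{i=1}^r\big(\ln m-H(X_i\mid X_{-i})\big)=\sum_{\ell}|R\cap\ell|\ln\frac{m}{|R\cap\ell|},
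\]
where $\ell$ runs over the lines meeting $R$. Lines contained in $R$ contribute $0$, and every other line contributes at most $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $s\in\{\pm1\}^{n-1}$, to be chosen later. The lines of $Y$ in direction $i$ form a copy of $\Z_m^{n-2}$, in which at most $t$ elements are not clean. Let $W_i\subseteq\Z_m^{n-2}$ be the set of clean lines of slope $-s_i$. By Lemma~\ref{lem:affine}, an element outside $W_i$ that is adjacent to $W_i$ is not clean. Hence $\mix(W_i)\le nt$, and Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:wrong}
|W_i|\ln(m^{n-2}/|W_i|)\le mnt\qquad\text{whenever }W_i\neq\emptyset.
\end{equation}
The function $u(y)=h(y)-\langle s,y\rangle$ is constant on each clean line in direction $i$ that is not in $W_i$. So if $E\subseteq Y$ is a nonempty union of level sets of $u$, then
\begin{equation}\label{eq:level}
|E|\ln(m^{n-1}/|E|)\le m\cdot\mix(E)\le m\sum_{i=1}^{n-1}(t+|W_i|).
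\end{equation}

For (1), choose each $s_i$ so that $|W_i|\le m^{n-2}/2$. Then $|W_i|=O(nt)$ by~\eqref{eq:wrong}. Every level set of $u$ other than a largest one has size at most $|Y|/2$, and hence size $O(n^2t)$ by~\eqref{eq:level}. Thus $h$ agrees with the profile of a ground state $P$ outside a set of $O(n^2t)$ points. The sets $J$ and $P$ can differ only above these points and above $D$.

For (2), let $a+\langle s,y\rangle$ be the profile of $P$, and let $E=\{y:u(y)\ne a\}$. A line $\{y\}\times\Z_m$ meets $P\setminus J$ exactly when $y\in E\cup D$, so
\[
|E|\le|P\setminus J|\le k(|E|+t).
\]
The lines in $W_i$ are disjoint and each meets $E$, so $|W_i|\le|E|\le m^ne^{-n^{4/5}/2}$. The logarithms in~\eqref{eq:wrong} and~\eqref{eq:level} are therefore at least $n^{4/5}/3$. From~\eqref{eq:wrong} we get $|W_i|=O(n^{1/5}t)$, and then from~\eqref{eq:level} we get $|E|=O(n^{2/5}t)$. Hence $|P\setminus J|=O(n^{2/5}t)$.
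\end{proof}

\section{Graph container lemmas}\label{sec:cont}

Set
\[
M=m^ne^{-n^{4/5}}\qquad\text{and}\qquad t_0=m^ne^{-2n^{4/5}}.
\]
For an independent set $I$, let $\ext(I)$ be the least deficit of an independent set containing $I$.

Given a ground state $P$ and a set $A\subseteq V\setminus P$, write $g(A)=|N(A)\cap P|$. Every vertex outside $P$ has either $n$ or $2n$ neighbors in $P$, and two distinct vertices have at most two common neighbors. The first fact gives
\begin{equation}\label{eq:g1}
|A|/2\le g(A)\le2n|A|.
\end{equation}
Together they give $g(A)\ge n|A|-|A|^2$. Applying this to $A$ if $|A|\le n/2$, and to a subset of size $\lfloor n/2\rfloor$ otherwise, we obtain
\begin{equation}\label{eq:g2}
g(A)\ge\min\{n|A|/2,\ n^2/5\}.
\end{equation}

A \emph{polymer} for $P$ is a nonempty, independent, $2$-linked set $\gamma\subseteq V\setminus P$ with $|\gamma|\le M$. Its \emph{weight} is $w_\gamma=\lam^{|\gamma|}\beta^{g(\gamma)}$. Let $\cG(v,g)$ be the set of polymers $\gamma$ with $v\in\gamma$ and $g(\gamma)=g$. This set is empty unless $g\ge n$.

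The two main lemmas follow. The first discards the independent sets that cannot be extended to nearly maximum size. The second controls the defects of those that remain.

\begin{lemma}\label{lem:global}
We have
\[
\sum_{I:\,\ext(I)\ge t_0}\lam^{|I|}\le(1+\lam)^\alpha e^{-ct_0}.
\]
\end{lemma}

\begin{lemma}\label{lem:local}
For every ground state $P$, every $v\notin P$ and every $g\ge n$,
\[
\sum_{\gamma\in\cG(v,g)}w_\gamma\le
\begin{cases}\beta^{g/2}&\text{if }g<n^2/5,\\ e^{-g/\sqrt n}&\text{if }g\ge n^2/5.\end{cases}
\]
\end{lemma}

Lemma~\ref{lem:global} rests on the next two statements. They provide first an approximation and then a container for each independent set of deficit $t$, both at cost $o(t)$.

\begin{lemma}\label{lem:approx}
For $t_0\le t\le\alpha$ there is a family of at most $\exp(O(tn^{-1/5}\ln n))$ subsets of $V$ such that every independent set $J$ of deficit $t$ satisfies $|F\triangle J|\le Ct$ for some member $F$.
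\end{lemma}

\begin{lemma}\label{lem:containers}
For $t_0\le t\le\alpha$ there is a family of at most $\exp(O(tn^{-1/5}\ln n))$ thin sets such that every independent set of deficit $t$ lies in one of them.
\end{lemma}

We postpone their proofs and first establish the main lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Fix an integer $t\ge t_0$. Each $I$ with $\ext(I)=t$ lies in an independent set of deficit $t$, and hence in a thin set $S$ from Lemma~\ref{lem:containers}. We claim that for every thin $S$,
\begin{equation}\label{eq:inS}
\sum_{I\subseteq S,\ \ext(I)=t}\lam^{|I|}\le(1+\lam)^{\alpha-\theta t/(16m)}.
\end{equation}
If $\df(S)\ge t/(4m)$, this follows from Lemma~\ref{lem:thin}. Otherwise let $J^*$ be a largest independent subset of $S$ and put $X=S\setminus J^*$. Then $|X|\le t/2$ by the same lemma.

Suppose that $I\subseteq S$ has $\ext(I)=t$, and let $X'=I\cap X$. The set $X'\cup(J^*\setminus N(X'))$ is independent and contains $I$, so $|J^*\setminus N(X')|\le\alpha-t$. The independent subsets of $S$ that meet $X$ in exactly $X'$ therefore have total weight at most $\lam^{|X'|}(1+\lam)^{\alpha-t}$. Summing over the sets $X'$ that occur gives at most $(1+\lam)^{\alpha-t/2}$. This proves~\eqref{eq:inS}.

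There are $e^{o(t)}$ containers, uniformly in $t$. The lemma follows by summing~\eqref{eq:inS} over the containers and then over $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Call $\gamma\in\cG(v,g)$ \emph{sparse} if $|\gamma|\le g/\ln^2n$, and \emph{dense} otherwise. By the bound on the number of $2$-linked sets, the sparse polymers have total weight at most $e^{O(g/\ln n)}\beta^g\le\beta^{g/2}$. If $g<n^2/5$, then~\eqref{eq:g2} shows that every polymer in $\cG(v,g)$ is sparse, and we are done. It remains to bound the weight of the dense polymers.

Let $\gamma$ be dense, and consider the independent set
\[
J_\gamma=\gamma\cup(P\setminus N(\gamma)).
\]
Start with $Q=\{v\}$. While some $u\in\gamma$ has at least $n/2$ neighbors in $P\setminus N(Q)$, add $u$ to $Q$. Each vertex of $Q$ contributes at least $n/2$ new vertices to $N(Q)\cap P$, so $|Q|\le2g/n$. When the process stops, $\gamma$ is contained in
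\[
W=\{u\notin P:u\text{ has more than }n/2\text{ neighbors in }N(Q)\cap P\},
\]
and counting edges gives $|W|\le4g$. Every vertex of $\gamma$ is within distance $2$ of $Q$, so $Q$ is $6$-linked. Hence there are $\exp(O(g\ln n/n))$ possibilities for $Q$, and $Q$ determines $W$.

We have $J_\gamma\subseteq P\cup W$ and $|(P\cup W)\setminus J_\gamma|\le5g$. Apply Lemma~\ref{lem:refine} to each possible $S_0=P\cup W$, with $q=5g$. This assigns to every dense $\gamma$ a thin set $S$ with
\[
J_\gamma\subseteq S\qquad\text{and}\qquad|S\setminus P|\le4g,
\]
and only $\exp(O(g\ln n/n))$ sets $S$ are used.

Fix a set $S$ that is assigned to some dense $\gamma$, and let $J^*$ be a largest independent subset of $S$. Since $S$ is thin, each vertex of $\gamma$ has at least $n-\psi\ge n/2$ neighbors in $P\setminus S$. Therefore
\[
|P\setminus J^*|\ge|P\setminus S|\ge|\gamma|/4\ge g/(4\ln^2n).
\]
On the other hand $|J^*|\ge|J_\gamma|\ge\alpha-g$, so by~\eqref{eq:g1},
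\[
|P\setminus J^*|=\alpha-|J^*|+|J^*\setminus P|\le5g\le10nM\le m^ne^{-n^{4/5}/2}.
\]
Lemma~\ref{lem:stab}(2) now gives $\df(S)\ge cgn^{-2/5}/\ln^2n$.

The independent sets $I$ with $I\setminus P=\gamma$ have total weight $(1+\lam)^\alpha w_\gamma$, and all of them lie in $J_\gamma$. Different polymers give disjoint families of such sets. So the polymers assigned to $S$ have total weight at most $Z(S)(1+\lam)^{-\alpha}$. By Lemma~\ref{lem:thin}, the total weight of all dense polymers is thus at most
\[
\exp\left(O\Big(\frac{g\ln n}{n}\Big)-\frac{cg}{n^{2/5}\ln^2n}\right)\le\tfrac12e^{-g/\sqrt n}.
\]
As $\beta^{g/2}\le\frac12e^{-g/\sqrt n}$ as well, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
Let $J$ be an independent set of deficit $t$, and take $F$ from Lemma~\ref{lem:approx}. Start with $Q=\emptyset$. While some $v\in J$ has at least $n/2$ neighbors in $F\setminus N(Q)$, add $v$ to $Q$. Each step removes at least $n/2$ vertices of $F\setminus J$, so $|Q|\le2Ct/n$. Since $t\ge t_0$, the number of subsets of $V$ of at most this size is
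\[
\exp\left(O\Big(\frac tn\ln\frac{nm^n}{t}\Big)\right)=\exp\big(O(tn^{-1/5})\big).
\]
Let $S_0$ be the set of vertices with fewer than $n/2$ neighbors in $F\setminus N(Q)$. It is determined by $F$ and $Q$, and it contains $J$.

We claim that $|S_0\setminus J|=O(t)$. At most $4mt$ vertices lie on $n/4$ or more lines that are not full for $J$. Any other $v\in S_0\setminus J$ lies on more than $3n/4$ full lines, and it has a neighbor in $J$ on each of them. Since $J\cap N(Q)=\emptyset$, fewer than $n/2$ of these neighbors are in $F$. So $v$ has more than $n/4$ neighbors in $J\setminus F$, and there are at most $8|J\setminus F|=O(t)$ such vertices. This proves the claim.

Applying Lemma~\ref{lem:refine} to each possible $S_0$, with $q=O(t)$, multiplies the number of sets by $\exp(O(t\ln n/n))$ and gives the required family.
\end{proof}

For the proof of Lemma~\ref{lem:approx} we use a special case of the covering theorem of Lov\'asz~\cite{Lov} and Stein~\cite{Stein}.

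\begin{theorem}\label{thm:cover}
Every $d$-regular graph $H$ with $d\ge1$ has a set of at most $|V(H)|(1+\ln d)/d$ vertices that contains a neighbor of every vertex.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Write $Y=Y_1\times Y_2$, where $Y_1=\Z_m^{\lfloor(n-1)/2\rfloor}$ and $Y_2=\Z_m^{\lceil(n-1)/2\rceil}$. By Theorem~\ref{thm:cover} there are sets $K_i\subseteq Y_i$ of size $O(|Y_i|\ln n/n)$ and maps $\pi_i:Y_i\to K_i$ such that $\pi_i(y)$ is adjacent to $y$ for all $y\in Y_i$. The \emph{slices} are the sets $\{x\}\times Y_2$ with $x\in K_1$ and $Y_1\times\{x\}$ with $x\in K_2$. We identify each slice with $Y_2$ or $Y_1$.

View the coordinates of $z\in Y_i$ as integers in $\{0,\dots,m-1\}$, and let $\|z\|$ be their sum. For each $z$ with $\|z\|\ge2$, fix standard basis vectors $a,b$, possibly equal, with $a+b\le z$ in every coordinate. A \emph{test} is a pair consisting of a slice and such a point $z$ of it. The \emph{value} of the test on a function $f:Y\to\Z_m$ is
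\[
f(z)-f(z-a)-f(z-b)+f(z-a-b),
\]
with all four points taken in the slice. The number of tests is $T=O(|Y|\ln n/n)$. By induction on $\|z\|$, the restriction of $f$ to a slice is determined by the values of the tests on that slice and by the values of $f$ at the at most $n$ points with $\|z\|\le1$. The restrictions of $f$ to all slices in turn determine the function
\[
\tilde f(y_1,y_2)=f(\pi_1(y_1),y_2)+f(y_1,\pi_2(y_2))-f(\pi_1(y_1),\pi_2(y_2)).
\]

Now let $J$ be an independent set of deficit $t$, with profile $h$ and exceptional set $D$ as in Section~\ref{sec:rigid}. Put $\delta=t/|Y|$. Choose $\xi\in Y$ uniformly at random and let $f(y)=h(y+\xi)$. The translate by $\xi$ of any fixed plane meets $D$ with probability at most $m^2\delta$. If it does not meet $D$, then $f$ is affine on that plane by Lemma~\ref{lem:affine}.

The four points of a test lie in a plane, so the test has nonzero value with probability at most $m^2\delta$. The point $y$ and the three points defining $\tilde f(y)$ are the corners of a square in a plane, so $\tilde f(y)\ne f(y)$ with probability at most $m^2\delta$. By Markov's inequality there is a choice of $\xi$ for which
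\begin{itemize}
\item at most $u:=3m^2\delta T=O(t\ln n/n)$ tests have nonzero value, and
\item $\tilde f$ differs from $f$ at no more than $3m^2t$ points.
\end{itemize}
For this $\xi$, the set
\[
F=\{(y,z)\in Y\times\Z_m:z\in B+\tilde f(y-\xi)\}
\]
satisfies $|F\triangle J|\le m(3m^2+1)t$.

It remains to count the possible sets $F$. Each is determined by $\xi$, by at most $n$ values of $f$ on each slice, and by the vector of test values. The first two items have $\exp(O(nm^{n/2}))=\exp(O(t/n))$ possibilities. The vector of test values has at most $(emT/u)^u\le\delta^{-u}$ possibilities if $u\le T$, and at most $m^T\le m^u$ otherwise. Since $\ln(1/\delta)\le2n^{4/5}$, both bounds are $\exp(O(tn^{-1/5}\ln n))$.
\end{proof}

\section{Polymer models}\label{sec:poly}

Fix a ground state $P$. Two polymers are \emph{compatible} if they are at distance at least $3$. Otherwise they are \emph{incompatible}, written $\gamma\nsim\gamma'$; in particular $\gamma\nsim\gamma$. The polymer partition function is
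\[
\Xi=\sum_\Lambda\prod_{\gamma\in\Lambda}w_\gamma,
\]
where $\Lambda$ runs over all sets of pairwise compatible polymers, including the empty set. Translations and changes of sign act transitively on the ground states, so $\Xi$ does not depend on $P$.

Let $\cI_P$ be the family of independent sets $I$ for which every $2$-linked component of $I\setminus P$ has size at most $M$. These components form a set $\Lambda$ of compatible polymers. Their neighborhoods are disjoint, and given $\Lambda$, the set $I\cap P$ can be any subset of $P$ avoiding these neighborhoods. Hence the sets $I$ that give rise to $\Lambda$ have total weight $(1+\lam)^\alpha\prod_{\gamma\in\Lambda}w_\gamma$, and
\begin{equation}\label{eq:IP}
\sum_{I\in\cI_P}\lam^{|I|}=(1+\lam)^\alpha\,\Xi.
\end{equation}

A \emph{cluster} is a tuple $\Gamma=(\gamma_1,\dots,\gamma_p)$ of polymers for which the graph $H_\Gamma$ on $\{1,\dots,p\}$, joining indices of incompatible polymers, is connected. Put $w_\Gamma=\prod_iw_{\gamma_i}$ and $\|\Gamma\|=\sum_i|\gamma_i|$, and let
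\[
\phi(\Gamma)=\frac1{p!}\sum_E(-1)^{|E|},
\]
where $E$ runs over the edge sets of connected spanning subgraphs of $H_\Gamma$. We write $\Gamma\nsim\gamma$ if $\gamma_i\nsim\gamma$ for some $i$. We use the Koteck\'y--Preiss criterion in the following form.

\begin{theorem}[\cite{KoPr,Uel}]\label{thm:KP}
Let $f$ and $\rho$ be nonnegative functions on polymers such that, for every polymer $\gamma$,
\[
\sum_{\gamma'\nsim\gamma}w_{\gamma'}e^{f(\gamma')+\rho(\gamma')}\le f(\gamma).
\]
Then $\ln\Xi=\sum_\Gamma\phi(\Gamma)w_\Gamma$, and the series converges absolutely. Moreover, with $\rho(\Gamma)=\sum_i\rho(\gamma_i)$, every polymer $\gamma$ satisfies
\[
\sum_{\Gamma\nsim\gamma}|\phi(\Gamma)|\,w_\Gamma\,e^{\rho(\Gamma)}\le f(\gamma).
\]
\end{theorem}

We take
\[
\kappa=\tfrac14\ln(1+\lam),\qquad f(\gamma)=|\gamma|/n,\qquad\rho(\gamma)=\min\{\kappa g(\gamma),\,n^{4/3}\}.
\]
By~\eqref{eq:g2},
\begin{equation}\label{eq:rho}
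\rho(\gamma)\ge\min\{\kappa n|\gamma|/2,\ n^{4/3}\}.
\end{equation}

\begin{lemma}\label{lem:KP}
For every $v\notin P$,
\[
\sum_{\gamma\ni v}w_\gamma e^{f(\gamma)+\rho(\gamma)}\le e^{-\kappa n/3}.
\]
Consequently the hypothesis of Theorem~\ref{thm:KP} holds.
\end{lemma}

\begin{proof}
By~\eqref{eq:g1} we have $f(\gamma)\le2g(\gamma)/n$. By Lemma~\ref{lem:local}, the sum is at most
\[
\sum_{n\le g<n^2/5}e^{-2\kappa g+2g/n+\kappa g}+\sum_{g\ge n^2/5}e^{-g/\sqrt n+2g/n+n^{4/3}}
\le\sum_{g\ge n}e^{-\kappa g/2}+\sum_{g\ge n^2/5}e^{-g/(2\sqrt n)},
\]
which is at most $e^{-\kappa n/3}$. A polymer incompatible with $\gamma$ contains one of the at most $5n^2|\gamma|$ vertices within distance $2$ of $\gamma$. Since $5n^2e^{-\kappa n/3}\le1/n$, the second assertion follows.
\end{proof}

We record two consequences. One lets us truncate the cluster expansion, and the other bounds the total size of the defects.

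\begin{lemma}\label{lem:trunc}
For every fixed integer $\ell\ge1$,
\[
\sum_{\|\Gamma\|>\ell}|\phi(\Gamma)|\,w_\Gamma\le m^n\beta^{\ell n/8}.
\]
\end{lemma}

\begin{proof}
Every cluster is incompatible with a polymer $\{v\}$ for some $v\notin P$. Theorem~\ref{thm:KP} therefore gives $\sum_\Gamma|\phi(\Gamma)|w_\Gamma e^{\rho(\Gamma)}\le m^n$. If $\|\Gamma\|>\ell$, then $\rho(\Gamma)\ge\kappa n\ell/2$ by~\eqref{eq:rho}, and $e^{-\kappa n\ell/2}=\beta^{\ell n/8}$.
\end{proof}

\begin{lemma}\label{lem:tail}
The sets $I\in\cI_P$ with $|I\setminus P|>M$ have total weight at most $(1+\lam)^\alpha e^{-M/(2n)}$.
\end{lemma}

\begin{proof}
After division by $(1+\lam)^\alpha$, their weight is at most
\[
e^{-M/n}\sum_\Lambda\prod_{\gamma\in\Lambda}w_\gamma e^{|\gamma|/n}\le\exp\Big(-\frac Mn+\sum_\gamma w_\gamma e^{f(\gamma)}\Big)\le\exp\Big(-\frac Mn+m^ne^{-\kappa n/3}\Big),
\]
by Lemma~\ref{lem:KP}. Finally, $m^ne^{-\kappa n/3}\le M/(2n)$.
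\end{proof}

\section{The partition function: proof of Theorems~\ref{thm:three} and~\ref{thm:main}}\label{sec:count}

We first show that the families $\cI_P$ partition $\cI(\Z_m^n)$, apart from a set of negligible weight.

\begin{lemma}\label{lem:sum}
There is a family $\cE$ of independent sets with
\[
m2^n\sum_{I\in\cE}\lam^{|I|}\le(1+\lam)^\alpha e^{-2^n}
\]
such that every independent set $I\notin\cE$ belongs to $\cI_P$ for exactly one ground state $P$, and this $P$ satisfies $|I\setminus P|\le M$. Consequently,
\begin{equation}\label{eq:ZXi}
Z(\lam)=\big(1+O(e^{-2^n})\big)\,m2^{n-1}(1+\lam)^\alpha\,\Xi.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cE$ consist of the independent sets $I$ of the following three kinds.
\begin{enumerate}
\item $\ext(I)\ge t_0$.
\item $I\in\cI_P$ and $|I\setminus P|>M$ for some ground state $P$.
\item $|I\setminus P|\le M$ and $|I\setminus P'|\le M$ for two distinct ground states $P$ and $P'$.
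\end{enumerate}
The weights of the first two kinds are bounded by Lemmas~\ref{lem:global} and~\ref{lem:tail}. A set of the third kind is a subset of $P\cap P'$ together with at most $2M=o(m^n)$ further vertices. By~\eqref{eq:far}, for fixed $P$ and $P'$ these sets have weight at most $(1+\lam)^{\alpha-m^{n-1}/2}e^{o(m^n)}$. In total,
\[
\sum_{I\in\cE}\lam^{|I|}\le(1+\lam)^\alpha\Big(e^{-ct_0}+m2^ne^{-M/(2n)}+m^24^ne^{-cm^n}\Big).
\]
This gives the stated bound, because $M\ge t_0\ge(5/2)^n$.

Let $I\notin\cE$. Then $I$ lies in an independent set of deficit less than $t_0$. By Lemma~\ref{lem:stab}(1), some ground state $P$ has $|I\setminus P|\le Cn^2t_0\le M$, and so $I\in\cI_P$. If also $I\in\cI_{P'}$, then $|I\setminus P'|\le M$ because $I$ is not of the second kind. Hence $P'=P$ because $I$ is not of the third kind.

Now sum~\eqref{eq:IP} over all $P$. Each $I\notin\cE$ is counted once, and each $I\in\cE$ at most $m2^{n-1}$ times. Since $\Xi\ge1$, we obtain~\eqref{eq:ZXi}.
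\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the \emph{level} of $x\in V$ to be $\sum_ix_i\in\Z_m$. Each level has $m^{n-1}$ vertices. Let $P$ be the ground state consisting of the levels in $B$. The \emph{rank} of $v\notin P$ is $|N(v)\cap P|/n$. It equals $1$ on the levels $0$ and $m-1$, and $2$ on the $k-1$ levels $2,4,\dots,m-3$. The rank of a cluster is the sum of the ranks of its vertices, counted with multiplicity. Let $L_r$ be the sum of $\phi(\Gamma)w_\Gamma$ over the clusters of rank $r$. We claim that for fixed $r$ and large $n$,
\begin{equation}\label{eq:Lr}
L_r=m^{n-1}\beta^{rn}R_r(n),
\end{equation}
where $R_r$ is a polynomial of degree at most $2r-2$.

Let $\Gamma$ be a cluster of rank $r$, and let $X$ be the union of its polymers. Then $X$ is $2$-linked and $|X|\le r$, so at most $2r-2$ coordinates are non-constant on $X$. Call these coordinates \emph{active}. A common neighbor of two distinct vertices of $X$ agrees with them in every inactive coordinate.

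Choose a root $x\in X$, giving each choice the weight $1/|X|$. Define the \emph{type} of $(\Gamma,x)$ to consist of the level of $x$ and the tuple $\Gamma-x$ restricted to the active coordinates, taken in increasing order. The type determines the level of every vertex of $X$ and of every common neighbor of two such vertices. It therefore determines $|X|$, $\phi(\Gamma)$ and $w_\Gamma\beta^{-rn}$, independently of $n$. There are finitely many types, and a type with $a$ active coordinates occurs exactly $m^{n-1}\binom na$ times. This proves~\eqref{eq:Lr}.

A cluster of rank greater than $16(j+1)$ has $\|\Gamma\|>8(j+1)$. By Lemma~\ref{lem:trunc}, such clusters contribute at most $m^n\beta^{(j+1)n}$ in absolute value. By~\eqref{eq:Lr}, the terms $L_r$ with $j<r\le16(j+1)$ contribute $O(n^{2j}m^n\beta^{(j+1)n})$. Hence
\begin{equation}\label{eq:logXi}
\ln\Xi=m^{n-1}\sum_{r=1}^jR_r(n)\beta^{rn}+O\big(n^{2j}m^n\beta^{(j+1)n}\big).
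\end{equation}
Together with~\eqref{eq:ZXi}, this is the formula in the theorem.

It remains to compute $R_1$ and $R_2$. A cluster of rank $1$ is a single vertex of rank $1$, of weight $\lam\beta^n$. There are $2m^{n-1}$ of them, so $R_1=2\lam$. The contributions to $L_2\beta^{-2n}$ are as follows.
\begin{itemize}
\item Each of the $(k-1)m^{n-1}$ vertices of rank $2$ contributes $\lam$.
\item For each of the $2m^{n-1}$ vertices $u$ of rank $1$, the cluster $(\{u\},\{u\})$ contributes $-\lam^2/2$.
\item Each of the $nm^{n-1}$ adjacent pairs $\{u,v\}$ of rank-$1$ vertices contributes $-\lam^2$, through the clusters $(\{u\},\{v\})$ and $(\{v\},\{u\})$.
\item Two vertices of rank $1$ at distance $2$, with $b$ common neighbors in $P$, contribute $\lam^2((1+\lam)^b-1)$. This counts the polymer $\{u,v\}$ as well as the two clusters of singletons.
\end{itemize}
In the last case, if $u$ and $v$ are on the same level and $b\geq 1$, then $v=u+e_i-e_{i'}$ with $i\ne i'$, and $b=1$. The two levels together contain $n(n-1)m^{n-1}$ such unordered pairs. If $u$ is on level $0$ and $v$ is on level $m-1$, their neighbors in $P$ lie on the levels $1$ and $m-2$ respectively, so $b\geq 1$ forces $m=3$. In that case $v=u+e_i+e_{i'}$ with $i\ne i'$ and $b=2$, and there are $\binom n2m^{n-1}$ such pairs. Adding these contributions gives the stated $R_2$.
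\end{proof}

Theorem~\ref{thm:three} is the case $m=3$, $\lam=1$, $j=1$ of Theorem~\ref{thm:main}.

\section{Typical independent sets: proof of Theorem~\ref{thm:structure}}\label{sec:struct}

Let $\cE$ be as in Lemma~\ref{lem:sum}. Since $Z(\lam)\ge(1+\lam)^\alpha$, we have $\mu_\lam(\cE)\le e^{-2^n}$. For $I\notin\cE$ there is exactly one ground state $P$ with $|I\setminus P|\le M$, because this inequality implies $I\in\cI_P$.

For part (1), let $j=\lfloor\log_{1+\lam}m\rfloor$. The compatible families containing a given polymer $\gamma$ have total weight at most $w_\gamma\Xi$. Summing over $P$ and using~\eqref{eq:ZXi}, we see that the probability that $I\notin\cE$ and $I\setminus P$ has a component with more than $j$ vertices is at most
\[
2\sum_{|\gamma|>j}w_\gamma.
\]
The polymers with $|\gamma|>8(j+1)$ contribute at most $m^n\beta^{(j+1)n}$ to the sum, by Lemma~\ref{lem:trunc}. For $j<a\le8(j+1)$ there are at most $n^{O(1)}m^n$ polymers of size $a$, and each has weight at most $\lam^a\beta^{an-a^2}$. The sum is therefore at most $n^{O(1)}m^n\beta^{(j+1)n}$. This is $e^{-\Omega(n)}$, since $(1+\lam)^{j+1}>m$.

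For part (2), note that the subsets of a ground state $P$ have total weight $(1+\lam)^\alpha$ and belong to $\cI_P$. A set outside $\cE$ is a subset of at most one ground state, and a set in $\cE$ is a subset of at most $m2^{n-1}$. By Lemma~\ref{lem:sum}, the probability in question is $1/\Xi+o(1)$. By~\eqref{eq:logXi} with $j=1$,
\[
\ln\Xi=(1+o(1))\,\frac{2\lam}{m}\left(\frac{m}{1+\lam}\right)^n.
\]
This tends to $\infty$, to $2(m-1)/m$ or to $0$ according as $\lam<m-1$, $\lam=m-1$ or $\lam>m-1$. \qed

\end{document}
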